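\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,thmtools,thm-restate}
\usepackage{float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tl}{T_*}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{An Improved Algorithm for Triangle Counting\\ in Dense Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a one-pass algorithm that approximates the number $T$ of triangles in a
graph with $n$ vertices and $m$ edges, streamed in an arbitrary order. If no
edge lies in more than $\Delta_E$ triangles, it uses space
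\[
\Ot\left(\frac{n^2\Delta_E}{T}+\left(\frac{m^3n^2\Delta_E}{T^3}\right)^{1/4}
+\left(\frac{mn}{T}\right)^{5/8}\right).
\]
The best previous bound, due to Jayaram and Kallaugher (APPROX 2021), is
$\Ot\big(\frac mT(\Delta_E+\sqrt{\Delta_V})\big)$, where $\Delta_V$ is the
largest number of triangles at one vertex. That bound is optimal for sparse
graphs, and its authors left the dense case open. Ours does not depend on
$\Delta_V$, and on dense graphs it can be polynomially smaller. With
$\Theta(n^2)$ edges and $T\le n$ edge-disjoint triangles, the worst-case space
falls from $n^2/\sqrt T$ to $n^2/T^{3/4}$. With $\Theta(n^2)$ edges and
$\Delta_E\ge T^{1/3}$, our algorithm is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}
Counting triangles was one of the first graph problems studied in the streaming
model, and its space complexity is usually regarded as settled: the algorithm of
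Jayaram and Kallaugher~\cite{JK21} matches known lower bounds up to a logarithm.
However, one of those lower bounds needs graphs with about as many vertices as
edges. It says nothing about dense graphs, where storing the input is most
expensive.

In this paper we show that the bound of~\cite{JK21} is not optimal for dense
graphs. We improve it by polynomial factors, and in a range of parameters we
reach the optimum.

\paragraph{Graph Streaming.}
We work in the insertion-only model. The edges of a simple graph $G=(V,E)$, with
$|V|=n$ and $|E|=m$, are revealed one at a time in an order fixed by an
adversary. A randomized algorithm reads them once and then answers. Its cost is
the largest number of bits it holds at any moment.

\paragraph{Triangle Counting in Graph Streams.}
The task is to output a $(1\pm\eps)$ approximation to the number $T$ of
triangles, with probability at least $1-\delta$.\footnote{In informal statements
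$\eps$ and $\delta$ are constants, and $\Ot$ and $\widetilde\Theta$ hide factors
polylogarithmic in $n$.} Bar-Yossef, Kumar, and Sivakumar~\cite{BKS02}
introduced the problem and showed that $\Omega(n^2)$ bits can be necessary, so
useful bounds must improve as $T$ grows. Bounds of this kind include
$\Ot(mn/T)$~\cite{BFLMS06} and, for maximum degree $d$,
$\Ot(md/T)$~\cite{PTTW13}.

\paragraph{Additional Graph Parameters for Triangle Counting.}
Sharper results account for how the triangles overlap. Let $\Delta_E$ and
$\Delta_V$ be the largest number of triangles containing one edge and one
vertex, respectively. Braverman, Ostrovsky, and Vilenchik~\cite{BOV13} proved an
$\Omega(m\Delta_E/T)$ lower bound, and Pagh and Tsourakakis~\cite{PT12} gave an
$\Ot(m\Delta_E/T+m/\sqrt T)$ algorithm. Kallaugher and Price~\cite{KP17}
introduced $\Delta_V$, proved an $\Omega(m\sqrt{\Delta_V}/T)$ lower bound, and
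came within an additive $\Ot(m/T^{2/3})$ of these two lower bounds. Jayaram and
Kallaugher~\cite{JK21} removed the extra term and obtained
\begin{equation}\label{eq:jk}
O\left(\frac mT\left(\Delta_E+\sqrt{\Delta_V}\right)\log n\cdot
\frac{\log(1/\delta)}{\eps^2}\right)
\end{equation}
bits. To our knowledge this is still the best one-pass bound; see the recent
account in~\cite{CCGPTV26}.

Among the questions that close~\cite{JK21} are whether some further natural
parameter permits better algorithms, and what the complexity is for dense
graphs. We address both through the parameter
\[
P=\big|\{(v,w)\in V^2 : v\text{ and }w\text{ have a common neighbor}\}\big|,
\]
the number of nonzero entries in the square of the adjacency matrix. It always
satisfies $2m\le P\le n^2$. A reader interested only in dense graphs may replace
$P$ by $n^2$ throughout.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.5}
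\begin{tabular}{|l|l|l|}
\hline
Paper & Space & Scope\\
\hline\hline
\cite{BOV13} & $\Omega(m\Delta_E/T)$ & Lower bound\\
\cite{KP17} & $\Omega(m\sqrt{\Delta_V}/T)$ & Lower bound, sparse graphs\\
Theorem~\ref{thm:lower} & $\Omega(n^2\Delta_E/T)$ & Lower bound, dense graphs\\
\hline
\cite{PT12} & $\Ot(m\Delta_E/T+m/\sqrt T)$ & $(1\pm\eps)$ approximation\\
\cite{JK21} & $\Ot(m\Delta_E/T+m\sqrt{\Delta_V}/T)$ & $(1\pm\eps)$ approximation\\
\hline
Theorem~\ref{thm:main} &
$\Ot\big(P\Delta_E/T+(m^3P\Delta_E/T^3)^{1/4}+(m\sqrt P/T)^{5/8}\big)$ &
$(1\pm\eps)$ approximation\\
Theorem~\ref{thm:const} & $\Ot\big(P\Delta_E/T+(m^3P\Delta_E/T^3)^{1/4}\big)$ &
Constant factor\\
\hline
\end{tabular}
\caption{One-pass bounds for insertion-only streams. Here $P\le n^2$ counts the
pairs of vertices with a common neighbor. Theorem~\ref{thm:lower} holds for
$T=O(n\Delta_E^2)$.}
\label{fig:bounds}
\end{figure}

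\paragraph{Our Algorithm.}
Our main result has no dependence on $\Delta_V$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\eps,\delta\in(0,1)$. There is a one-pass algorithm for insertion-only
graph streams that, with probability at least $1-\delta$, outputs a number
within $\eps T$ of $T$, and that uses
\[
O\left(\left(\frac{P\Delta_E}{T}+\left(\frac{m^3P\Delta_E}{T^3}\right)^{1/4}
+\left(\frac{m\sqrt P}{T}\right)^{5/8}\right)\log^5 n\cdot
\frac{\log(2/\delta)}{\eps^2}\right)
\]
bits of space in the worst case.
\end{restatable}

As in earlier work, the algorithm is given bounds on the parameters
(Remark~\ref{rem:params}), so one can choose in advance the better of
Theorem~\ref{thm:main} and~\eqref{eq:jk}. Suppose that $P=O(m)$, as holds in
every graph with $\Theta(n^2)$ edges. Then our bound is at most
$\Ot\big(\frac mT(\Delta_E+T^{1/3})\big)$. It therefore beats~\eqref{eq:jk}
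polynomially whenever $\Delta_V$ is polynomially larger than both $\Delta_E^2$
and $T^{2/3}$. Here are two examples with $m=\Theta(n^2)$, in which one vertex
may lie in all the triangles.
\begin{itemize}
\item For $T=\Theta(n)$ and $\Delta_E=1$, the space falls from $\Ot(n^{3/2})$ to
$\Ot(n^{5/4})$.
\item For $T=\Theta(n^{3/2})$ and $\Delta_E=\Theta(\sqrt n)$, it falls from
$\Ot(n^{5/4})$ to $\Ot(n)$, which is optimal.
\end{itemize}
In particular, the $\Omega(m\sqrt{\Delta_V}/T)$ lower bound is false for dense
graphs.

For a constant-factor estimate, the third term of Theorem~\ref{thm:main} can be
dropped.

\begin{restatable}{theorem}{constthm}\label{thm:const}
Let $\delta\in(0,1)$. There is a one-pass algorithm that, with probability at
least $1-\delta$, outputs a number in $[T/4,4T]$, and that uses
\[
O\left(\left(\frac{P\Delta_E}{T}+\left(\frac{m^3P\Delta_E}{T^3}\right)^{1/4}
\right)\log n\cdot\log\frac2\delta\right)
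\]
bits of space in the worst case.
\end{restatable}

Finally, a variant of the standard reduction from \textsc{Index} shows that the
$\Delta_E$ term does survive in dense graphs (Theorem~\ref{thm:lower}). This
determines the complexity when $\Delta_E\ge T^{1/3}$.

\begin{restatable}{corollary}{tightcor}\label{cor:tight}
Let $T^{1/3}\le\Delta\le\min\{T,n/32\}$. The one-pass space complexity of
$(1\pm\frac14)$-approximate triangle counting, on $n$-vertex graphs with
$\Theta(n^2)$ edges, at least $T$ triangles, and $\Delta_E\le\Delta$, is
$\widetilde\Theta(n^2\Delta/T)$.
\end{restatable}

\paragraph{Other Related Work.}
Sawettamalya and Yu~\cite{SY26} recently proved a lower bound of
$\Omega(\min\{m,mn/(\eps^2T)\})$ for a range of $T$, with no restriction on
$\Delta_E$. Chakraborty et al.~\cite{CCGPTV26} extended the bound
of~\cite{JK21} to streams with repeated edges, and Etgar et al.~\cite{EGLM26}
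studied random-order streams with no prior bound on $T$. Other improvements
change the model, by allowing several passes~\cite{MVV16,BC17,BS20}, assuming a
random order~\cite{MV20}, or using quantum memory~\cite{Kal21}. Fischer,
Gershtein, and Oshman~\cite{FGO17} studied how density affects the communication
needed to test triangle-freeness.

\section{Overview of the Algorithm}
This section is informal and ignores logarithms. We take $m=\Theta(n^2)$ and
$\Delta_E=1$.

Suppose the edges of a triangle arrive in the order $hv$, $hw$, $vw$. We call
$h$ its \emph{hub}, $v$ its \emph{anchor}, and $w$ its \emph{tip}. The first two
edges form a \emph{wedge}, and an algorithm finds the triangle if it still knows
this wedge when $vw$ arrives. If each hub has about $t$ triangles, the algorithm
of~\cite{JK21} samples hubs at rate $t/T$ and their edges at rate $1/\sqrt t$,
for a cost of $n^2\sqrt t/T$. We keep this method for small $t$ and need a
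different one for large $t$.

We start from two consequences of $\Delta_E=1$. First, the $t$ triangles of a
hub have distinct anchors. So if we sample \emph{anchors} at rate $1/t$, we
still meet a triangle at each such hub, and only $n^2/t$ anchor--tip pairs
remain. Second, two vertices with two common neighbors can never be joined by an
edge. A dense graph has on the order of $n^3$ wedges, but we need at most one
for each pair. This gives a method of cost $n^2/t$. Switching between the two
methods at $t=T^{2/3}$ costs $n^2/T^{2/3}$.

To do better, recall that we only need the wedges of sampled hubs, a $t/T$
fraction of all hubs. Other vertices can still serve as evidence that a pair is
not an edge. We sample a set of \emph{guards} at some rate $1/\theta\ge t/T$,
and store their edges to the sampled anchors, at a cost of $n^2/(\theta t)$. We
discard a stored wedge once guards have formed too many later wedges on the same
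pair. Then only about the $\theta$ most recent wedges on a pair can still be in
memory, and each of them has a sampled hub with probability $t/T$. At any fixed
time we therefore expect to hold $(n^2/t)\cdot\theta\cdot(t/T)=n^2\theta/T$
wedges. The best $\theta$ gives cost $n^2/\sqrt{tT}$, and switching at
$t=\sqrt T$ gives $n^2/T^{3/4}$.

This does not yet bound the \emph{peak} space. If the edges of a sampled hub
arrive together, they can create $n^2/t$ wedges before any guard intervenes. We
handle such bursts by storing an edge, in place of its wedges, when it creates
more than $K$ wedges on pairs not already ruled out. Each stored edge makes
progress on $K$ pairs, so there are few of them. Every other edge adds at most
$K$ wedges, so no hub dominates the memory and a tail bound applies. Balancing
these costs, together with the rate at which we sample tips, produces the third
term of Theorem~\ref{thm:main}.

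Finally, hubs with very different values of $t$ may coexist, and we cannot tell
them apart in advance. We run one level for each power of two, on nested samples
of hubs. A hub is assigned to the highest level at which an independent test
finds one of its triangles. The resulting estimator is unbiased however these
tests turn out; their errors affect only the variance.

Several ingredients are borrowed. Our lowest level is the sampler
of~\cite{JK21}. Sorting vertices into scales by their triangle counts, estimated
during the same pass, comes from~\cite{KP17}, and nested subsampling is familiar
from~\cite{IW05}. Storing wedges until they close appears in~\cite{JSP13}. What
we add is the use of $\Delta_E$ to discard wedges, the data structure that does
this within a worst-case space bound, and the observation that one sample of
anchors can serve all the heavy hubs of a scale.

\section{The Triangle Counting Algorithm}\label{sec:alg}
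A \emph{wedge} is a triple $(h,v,w)$ of distinct vertices such that $hv,hw\in E$
and $hv$ arrives before $hw$. Its hub, anchor, and tip are $h$, $v$, and $w$. It
lies \emph{over} the ordered pair $(v,w)$, and it is \emph{born} when $hw$
arrives. We identify each triangle with the wedge formed by its first two edges.
Let $T_h$ be the number of triangles with hub $h$, and let
$T_U=\sum_{h\in U}T_h$ for $U\subseteq V$. An \emph{arc} is an edge together
with one of its two orientations.

Any two neighbors of a vertex have a common neighbor. Hence every degree $d_v$
is at most $\sqrt P$, and $T\le m\sqrt P$. Also, a non-isolated vertex $v$
shares a neighbor with at least $d_v^{-1}\sum_{u:uv\in E}d_u$ vertices,
counting $v$ itself. Summing over $v$ gives
$P\ge\sum_{uv\in E}(d_u/d_v+d_v/d_u)\ge 2m$.

\begin{remark}\label{rem:params}
The algorithm needs only upper bounds on $m$, $P$, and $\Delta_E$, and a
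positive lower bound on $T$. Its space is then measured in terms of these
bounds. In this section and the next, $m$, $P$, and $\Delta$ denote the upper
bounds, $\Tl$ the lower bound, and $T$ the true count. At the cost of constant
factors, we assume that the four bounds are powers of two, at most $n^{O(1)}$,
and that $m\le P$.
\end{remark}

\subsection{Description of the Algorithm}
\paragraph{Parameters.}
Put $x=m\sqrt P/\Tl$, so that $x\ge1$. Let $S$ be the least power of two with
\begin{equation}\label{eq:S}
S\ge\max\left\{\frac{P\Delta}{\Tl},\
\left(\frac{m^3P\Delta}{\Tl^3}\right)^{1/4},\ x^{5/8}\right\}.
\end{equation}
If $S\ge m$ or $\eps\le1/n$, the whole graph fits in the space allowed by
Theorem~\ref{thm:main}. So assume that $S<m$ and $\eps>1/n$. Let
$k=\lceil C\log n\rceil$ for a sufficiently large constant $C$, and set
\[
\rho=\frac{S\Tl}{m},\qquad \theta=\frac{S\Tl}{P},\qquad
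b=\max\left\{\frac1\rho,\ \frac{m^3P}{S^4\Tl^3}\right\},\qquad
K=\frac{P}{\rho^2S}=\frac{x^2}{S^3}.
\]
By~\eqref{eq:S} and $m\le P$,
\begin{equation}\label{eq:basic}
\Delta\le\theta\le\rho\qquad\text{and}\qquad 1/\rho\le b\le1/\Delta .
\end{equation}
Let $\tau_0=\min\{\rho^2,\Tl\}$ and $J=\log_2(\Tl/\tau_0)=O(\log n)$. The levels
are $j=0,\dots,J$. Level $j$ has threshold $\tau_j=2^j\tau_0$ and hub rate
$p_j=\tau_j/\Tl=2^{j-J}$. Level $0$ has an edge rate $q=\rho/\tau_0$, which
equals $1/\rho$ or $S/m$ and so is at most $1$. For $1\le j\le J$ we have
$\tau_j\ge\rho^2$, and we set
\[
a_j=\frac1{b\tau_j}\le1,\qquad g_j=\max\{p_j,1/\theta\},\qquad
c_j=\lceil2(g_j\Delta+k)\rceil .
\]
All these sampling rates are powers of two. A $k$-wise independent random set
with such a rate can be stored in $O(k\log n)$ bits~\cite{WC81}.

\paragraph{Hubs and guards.}
Choose $f_1,\dots,f_J:V\to\{0,1\}$ independently, each $k$-wise independent and
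unbiased. Put
\[
H_j=\{h\in V: f_i(h)=1\text{ for all }i>j\}.
\]
Then $H_0\subseteq\dots\subseteq H_J=V$ and $\Pr[h\in H_j]=p_j$. The guard set
$\Gamma_j$ of level $j\ge1$ is the set $H_i$ for which $p_i=g_j$. In particular,
$H_j\subseteq\Gamma_j$.

\paragraph{Listing triangles.}
Each level $j\ge1$ uses Algorithm~\ref{alg:list}. It takes hubs $H$, guards
$\Gamma\supseteq H$, anchors $A$, and tips $B$, and tries to report the
triangles in $H\times A\times B$. It maintains two sets $D$ and $F$ of arcs,
stored with their arrival times, and a list $W$ of wedges, each with a count of
\emph{strikes}. A wedge $(h,v,w)$ is \emph{represented} if $(h,v)\in D$ and
$(h,w)\in F$. (By the definition of a wedge, $hv$ must have arrived first.) A
pair is \emph{full} if at least $c$ wedges over it are represented. Both
properties can be checked from $D$ and $F$ with $O(\log n)$ extra bits.

\begin{algorithm}[H]
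\caption{Listing the triangles in $H\times A\times B$}\label{alg:list}
\begin{algorithmic}[1]
\Procedure{List}{$H,\Gamma,A,B,c,K$}
\State $D,F,W\gets\emptyset$
\For{each edge $e$ of the stream}
  \For{each of the two arcs $(y,z)$ of $e$}
    \State report every wedge over $(y,z)$ that is represented or belongs to $W$
    \If{$y\in\Gamma$ and $z\in B$}
      \State $N\gets\{v:(y,v)\in D\}$
      \State give a strike to each wedge of $W$ that lies over a pair in $N\times\{z\}$
      \State remove from $W$ the wedges that have $c$ strikes
      \If{$y\in H$}
        \State $N'\gets\{v\in N:(v,z)\text{ is not full}\}$
        \If{$|N'|>K$}
          \State add $(y,z)$ to $F$
        \Else
          \State add $(y,v,z)$ to $W$, with no strikes, for each $v\in N'$
        \EndIf
      \EndIf
    \EndIf
  \EndFor
  \State add to $D$ each arc of $e$ that lies in $\Gamma\times A$
\EndFor
\EndProcedure
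\end{algorithmic}
\end{algorithm}

\paragraph{The estimator.}
For each $j\ge1$, choose anchor sets $A_j,A_j'$ at rate $a_j$ and tip sets
$B_j,B_j'$ at rate $b$. Each is $k$-wise independent, and they are independent
of one another and of the $f_i$. Algorithm~\ref{alg:main} runs all the levels in
parallel. Its counters start at zero, and only the nonzero ones are stored.

\begin{algorithm}[H]
\caption{One estimate of the triangle count}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Estimate}{}
\State \textbf{level $0$:}
\State \quad keep each arc $(h,v)$ with $h\in H_0$ independently with probability $q$
\State \quad when $vw$ arrives, add $1/q^2$ to $y_{0,h}$ for each $h$ with $(h,v)$ and $(h,w)$ kept
\State \textbf{level $j$, for $1\le j\le J$:}
\State \quad run \Call{List}{$H_j,\Gamma_j,A_j,B_j,c_j,K$}; for each report $(h,v,w)$, add $\tau_j$ to $y_{j,h}$
\State \quad run \Call{List}{$H_j,\Gamma_j,A'_j,B'_j,c_j,K$}; for each report $(h,v,w)$, mark $h$ at level $j$
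\State after the stream, let $\lambda(h)$ be the highest level at which $h$ is marked, or $0$ if there is none
\State \Return $\sum_h y_{\lambda(h),h}/p_{\lambda(h)}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Algorithm}
We use a standard kind of tail bound for limited independence
(cf.~\cite{SSS95}), and include its short proof.

\begin{lemma}\label{lem:tail}
Let $X=\sum_i u_i\xi_i$, where $0\le u_i\le M$ and the $\xi_i\in\{0,1\}$ are
$k$-wise independent, each with mean $p$. Then
$\Pr[X>2(\E X+kM)]\le2^{-k}$.
\end{lemma}
\begin{proof}
We have
$\E X^k=\sum_{i_1,\dots,i_k}u_{i_1}\cdots u_{i_k}\,p^{|\{i_1,\dots,i_k\}|}$.
Sum over the last index with the others fixed. New indices contribute a factor
of at most $\E X$ in total, and repeated indices at most $kM$. By induction,
$\E X^k\le(\E X+kM)^k$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:space}
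The maximum number of bits held by Algorithm~\ref{alg:main}, over the whole
stream, has expectation $O(S\log^4n)$.
\end{lemma}
\begin{proof}
Level $0$ keeps at most $2mp_0q=2S$ arcs in expectation. At every level, a
vertex with a mark or a nonzero counter is the tail of a stored arc. The hash
functions take $O(Jk\log n)$ bits. Each stored item takes $O(\log n)$ bits, and
there are $2J$ runs of \textsc{List}. So it suffices to show that, in each run,
the maximum of $|D|+|F|+|W|$ has expectation $O(k^2S)$.

Fix a run at level $j$, with anchors $A$ and tips $B$. Let $Q$ be the number of
pairs in $A\times B$ that have a common neighbor. Then
$\E Q\le a_jbP=P/\tau_j$. Since $\Delta\le\theta$ and $1/g_j\le\theta$,
\begin{equation}\label{eq:c}
c_j=O(p_j\Delta+k)\qquad\text{and}\qquad c_j/g_j=O(k\theta).
\end{equation}

\emph{The set $D$.} This set only grows. Using $\tau_j\ge\rho^2$ and the two
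terms in the definition of $b$, its final size has expectation at most
\[
2mg_ja_j\le\frac{2m}{b\Tl}+\frac{2m}{b\theta\rho^2}
=\frac{2S}{b\rho}+\frac{2m^3P}{bS^3\Tl^3}\le4S .
\]

\emph{The set $F$.} This set also only grows. Each arc added to it represents a
new wedge over at least $\max\{1,K\}$ pairs that were not full. This can happen
to a given pair at most $c_j$ times, so $|F|\le c_jQ/\max\{1,K\}$.
By~\eqref{eq:c},
\[
\E|F|=O\left(\frac{p_j\Delta P}{\tau_j}+\frac{kP}{\tau_jK}\right)
=O\left(\frac{P\Delta}{\Tl}+\frac{kP}{\rho^2K}\right)=O(kS).
\]

\emph{The list $W$.} Condition on $A$, $B$, and the functions $f_i$ that define
$\Gamma_j$. The events $h\in H_j$, for $h\in\Gamma_j$, are then $k$-wise
independent, each of probability $p_j/g_j$.

Consider the moment after the $t$-th edge has been processed. For each pair in
$A\times B$, take the wedges over it that have been born and have their hub in
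$\Gamma_j$, and call the last $c_j$ of them \emph{recent} (all of them, if there
are fewer). Let $r_t(h)$ be the number of recent wedges with hub $h$. These
numbers are fixed by our conditioning, and $\sum_hr_t(h)\le c_jQ$. A wedge in
$W$ receives a strike whenever another wedge over its pair, with hub in
$\Gamma_j$, is born. So every wedge in $W$ is recent.

Let $d$ be the largest number of neighbors that any vertex has in $B$. An arc
$(h,w)$ adds at most $K$ wedges to $W$, and adds none unless $w\in B$. Hence $W$
contains at most $Kd$ wedges with hub $h$, and
\[
|W|\le\sum_{h\in H_j}\min\{r_t(h),Kd\}.
\]
Apply Lemma~\ref{lem:tail} to the right side, and take a union bound over $t$.
Except with probability $n^22^{-k}$, at all times
\[
|W|\le2\left(\frac{p_j}{g_j}\,c_jQ+kKd\right).
\]
(While one edge is being processed, $|W|$ is at most the sum of its sizes before
and after.) Since $|W|\le n^3$ always, the exceptional event adds $O(1)$ to the
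expected maximum.

We now remove the conditioning. By~\eqref{eq:c}, the first term has expectation
$O(k\theta P/\Tl)=O(kS)$. For the second, all degrees are at most $\sqrt P$, so
Lemma~\ref{lem:tail} and a union bound over vertices give
$\E d=O(b\sqrt P+k)$. We have $b\sqrt P=\max\{x/S,x^3/S^4\}$. As
$S\ge x^{5/8}$ and $x\ge1$,
\[
K=\frac{x^2}{S^3}\le S\qquad\text{and}\qquad
Kb\sqrt P=\max\left\{\frac{x^3}{S^4},\frac{x^5}{S^7}\right\}\le S .
\]
Thus $kK\,\E d=O(k^2S)$, as required.
\end{proof}

Next we compare the output with an idealized estimator. Imagine that the coins
of level $0$ are tossed for all arcs, whether or not their tails are in $H_0$.
For \emph{every} $h\in V$ and $1\le j\le J$, define
\begin{align*}
Y_{0,h}&=q^{-2}\cdot\#\{\text{triangles }(h,v,w):
  \text{the coins of }(h,v)\text{ and }(h,w)\text{ both succeed}\},\\
Y_{j,h}&=\tau_j\cdot\#\{\text{triangles }(h,v,w):v\in A_j,\ w\in B_j\},\\
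X_{j,h}&=\tau_j\cdot\#\{\text{triangles }(h,v,w):v\in A'_j,\ w\in B'_j\}.
\end{align*}
Let $\ell(h)$ be the largest $j\ge1$ with $X_{j,h}>0$, or $0$ if there is none,
and let
\[
Z=\sum_{h\in V}\mathbf 1[h\in H_{\ell(h)}]\cdot
\frac{Y_{\ell(h),h}}{p_{\ell(h)}} .
\]
The families $(X_{j,h})$, $(Y_{j,h})$, and $(f_i)$ are mutually independent.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns $Z$, except with probability at most
$Jn^22^{-k}$.
\end{lemma}
\begin{proof}
The endpoints of an edge have at most $\Delta$ common neighbors. By
Lemma~\ref{lem:tail} and a union bound, except with the stated probability, at
most $c_j$ of these lie in $\Gamma_j$, for every edge and every $j\ge1$. Assume
this is so.

Consider a run of \textsc{List} at level $j$, with anchors $A$ and tips $B$. It
reports only triangles in $H_j\times A\times B$. Conversely, let $(h,v,w)$ be
such a triangle. At most $c_j-1$ other wedges over $(v,w)$ have their hub in
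$\Gamma_j$. So when $hw$ arrives, we have $(h,v)\in D$ and the pair $(v,w)$ is
not full. The wedge therefore either becomes represented or enters $W$, and not
both. In the second case it receives at most $c_j-1$ strikes and is never
removed. In either case it is reported exactly once, when $vw$ arrives.

It follows that $y_{j,h}=\mathbf 1[h\in H_j]\,Y_{j,h}$ for all $j\ge0$, and that
$h$ is marked at level $j$ exactly when $h\in H_j$ and $X_{j,h}>0$. If
$h\in H_{\ell(h)}$, then $\lambda(h)=\ell(h)$, and $h$ contributes equally to
the output and to $Z$. If $h\notin H_{\ell(h)}$, then $h$ lies in no $H_j$ with
$j\le\ell(h)$, because the sets are nested. In that case $h$ is never marked and
$y_{0,h}=0$, so it contributes nothing to either.
\end{proof}

\begin{lemma}\label{lem:mean}
For all $j$ and $h$ we have $\E Y_{j,h}=T_h$. Moreover, $\E[Z\mid\ell]=T$.
\end{lemma}
\begin{proof}
A triangle is counted with probability $q^2$ at level $0$, and with probability
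$a_jb=1/\tau_j$ at level $j\ge1$. This gives the first claim. Since $\ell$
depends only on the $X_{j,h}$, and $\Pr[h\in H_j]=p_j$, we get
$\E[Z\mid\ell]=\sum_hT_h=T$.
\end{proof}

The next lemma measures the correlation caused by sharing anchors and tips among
hubs. The loss is a factor $|U|$, which we can afford because few hubs reach a
high level.

\begin{lemma}\label{lem:level}
For every $U\subseteq V$ and $1\le j\le J$,
\[
\Var\Big(\sum_{h\in U}Y_{0,h}\Big)\le3\tau_0T_U
\qquad\text{and}\qquad
\Var\Big(\sum_{h\in U}Y_{j,h}\Big)\le3\tau_j|U|\,T_U .
\]
\end{lemma}
\begin{proof}
For level $0$ we follow the calculation in~\cite{JK21}. Two triangles are
counted independently unless they use a common arc. Each triangle shares an arc
with at most $2\Delta$ others, and each such pair has covariance at most $1/q$.
The variance is therefore at most $T_U(1/q^2+2\Delta/q)$. Finally,
$1/q^2=\tau_0^2/\rho^2\le\tau_0$ and $\Delta/q=\Delta\tau_0/\rho\le\tau_0$.

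For $j\ge1$, let $N_{vw}$ be the number of $h\in U$ such that $(h,v,w)$ is a
triangle. Then
\[
\sum_{h\in U}Y_{j,h}=\sum_{v,w}N_{vw}\,
\frac{\mathbf 1[v\in A_j]\,\mathbf 1[w\in B_j]}{a_jb}.
\]
Two terms are uncorrelated unless they agree in $v$ or in $w$. Hence the
variance is at most
\[
\sum_{v,w}N_{vw}\left(\frac{N_{vw}}{a_jb}+\frac1{a_j}\sum_{w'}N_{vw'}
+\frac1b\sum_{v'}N_{v'w}\right).
\]
We have $N_{vw}\le|U|$. Each inner sum is at most $|U|\Delta$, since it counts
triangles on at most $|U|$ edges. So the variance is at most
$|U|\,T_U(\tau_j+\Delta/a_j+\Delta/b)$. By~\eqref{eq:basic},
$\Delta/a_j=\Delta b\tau_j\le\tau_j$ and $\Delta/b\le\rho^2\le\tau_j$.
\end{proof}

\begin{lemma}\label{lem:var}
$\Var(Z)\le9(J+1)T^2$.
\end{lemma}
\begin{proof}
Let $U_j=\{h:\ell(h)=j\}$. We first bound how often a hub lands too high or too
low. The variable $X_{j,h}$ is distributed like $Y_{j,h}$ and is a multiple of
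$\tau_j$. By Markov's inequality, for $j\ge1$,
\begin{equation}\label{eq:high}
\E|U_j|\le\sum_h\Pr[X_{j,h}\ge\tau_j]\le T/\tau_j .
\end{equation}
By Chebyshev's inequality and Lemma~\ref{lem:level} with $U=\{h\}$, for $j<J$
and $T_h>0$,
\begin{equation}\label{eq:low}
\Pr[\ell(h)=j]\le\Pr[X_{j+1,h}=0]\le3\tau_{j+1}/T_h=6\tau_j/T_h .
\end{equation}

Lemma~\ref{lem:mean} gives $\Var(Z)=\E[\Var(Z\mid\ell)]$. Fix $\ell$. The
indicators $\mathbf 1[h\in H_{\ell(h)}]$ are pairwise independent, and the
variables $Y_{j,h}$ of different levels are independent. So the law of total
variance, conditioning on all the $Y_{j,h}$, gives
\begin{equation}\label{eq:total}
\Var(Z\mid\ell)=\sum_{j=0}^{J}\sum_{h\in U_j}
\Big(\frac1{p_j}-1\Big)\E Y_{j,h}^2
+\sum_{j=0}^J\Var\Big(\sum_{h\in U_j}Y_{j,h}\Big).
\end{equation}
In the first sum, level $J$ contributes nothing, since $p_J=1$. For the other
levels we use $\E Y_{j,h}^2\le T_h^2+3\tau_jT_h$ and $1/p_j=\Tl/\tau_j$.
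By~\eqref{eq:low}, the expectation of this sum over $\ell$ is at most
\[
\sum_h\sum_{j<J}\Pr[\ell(h)=j]\left(\frac{\Tl T_h^2}{\tau_j}+3\Tl T_h\right)
\le(6J+3)\,\Tl T .
\]
By Lemma~\ref{lem:level} and~\eqref{eq:high}, the second sum
in~\eqref{eq:total} has expectation at most
\[
3\tau_0T+\sum_{j=1}^J3\tau_jT\,\E|U_j|\le3\tau_0T+3JT^2 .
\]
Adding these and using $\tau_0\le\Tl\le T$ proves the lemma.
\end{proof}

These lemmas combine to give the main result.

\mainthm*
\begin{proof}
Form a group of $R=\lceil180(J+1)/\eps^2\rceil$ independent copies of
Algorithm~\ref{alg:main}, and average their outputs. Since $\eps>1/n$ and $C$ is
large, Lemma~\ref{lem:correct} shows that all copies return their idealized
values, except with probability $1/20$. By Lemmas~\ref{lem:mean}
and~\ref{lem:var} and Chebyshev's inequality, the average of those values is
within $\eps T$ of $T$, except with probability $1/20$.

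By Lemma~\ref{lem:space}, the expected peak space of the group is
$O(\eps^{-2}S\log^5n)$. If the group ever needs more than $20$ times this bound,
stop it and let it output $0$. This happens with probability at most $1/20$.
Each group thus obeys a worst-case space bound and succeeds with probability at
least $17/20$. Output the median of $O(\log(2/\delta))$ independent groups.
\end{proof}

\section{Constant-Factor Approximation}
The third term in Theorem~\ref{thm:main} comes from keeping track of individual
hubs, which we did to avoid counting a triangle at two levels. If some double
counting is acceptable, it is enough to keep one counter per sampled pair. The
point is that few triangles can have both a heavy hub and a heavy anchor.

\constthm*
\begin{proof}
Now let $S$ be the least power of two that is at least
$2\max\{P\Delta/\Tl,(m^3P\Delta/\Tl^3)^{1/4}\}$. As before, we may assume $S<m$.
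We use two independent estimators.

\emph{Sampling hubs.} Define $\rho$, $\tau_0$, $p_0$, and $q$ from this $S$ as
in Section~\ref{sec:alg}, and run level $0$ with a pairwise independent set
$H_0$. Let $Z_1=\sum_{h\in H_0}Y_{0,h}/p_0$. Then $\E Z_1=T$, and $O(S)$ items
are stored in expectation. The bound for level $0$ in Lemma~\ref{lem:level}
still holds, as $\rho\ge\Delta$.

\emph{Sampling anchors.} Let
\[
r=\min\left\{1,\frac{S^2\Tl}{mP}\right\},\quad
\alpha=\frac S{mr}=\max\left\{\frac Sm,\frac P{S\Tl}\right\},\quad
\beta=\frac S{Pr}=\max\left\{\frac SP,\frac m{S\Tl}\right\}.
\]
All three are at most $1$. Independently choose $A\subseteq V$ at rate $r$ and
$M\subseteq V^2$ at rate $\beta$, each pairwise independent. Keep each arc
$(h,v)$ with $v\in A$ independently with probability $\alpha$. For each
$(v,w)\in M$, count the wedges $(h,v,w)$ born so far whose arc $(h,v)$ was kept,
storing only the nonzero counters. When $vw$ arrives, add the counters of
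$(v,w)$ and $(w,v)$ to $Z_2$, scaled by $1/(r\alpha\beta)$. Then $\E Z_2=T$, and
the expected number of arcs and counters is at most $2mr\alpha+Pr\beta=3S$. In
both estimators, nothing is ever deleted.

Call a hub \emph{light} if it is the hub of at most $p_0T$ triangles. Call an
anchor \emph{light} if it is the anchor of at most $rT$ triangles. If $p_0=1$ or
$r=1$, every triangle has a light hub or a light anchor. Otherwise
$p_0=S^2\Tl/m^2$ and $r=S^2\Tl/(mP)$. At most $1/p_0$ hubs and $1/r$ anchors
fail to be light, and each such hub and anchor share at most $\Delta$ triangles.
So the number of triangles with neither a light hub nor a light anchor is at
most
\[
\frac{\Delta}{p_0r}=\frac{m^3P\Delta}{S^4\Tl^2}\le\frac T{16}.
\]

Let $Z_1'\le Z_1$ be the contribution of the triangles with light hubs, and
$Z_2'\le Z_2$ that of the triangles with light anchors. Then
$\E[Z_1'+Z_2']\ge15T/16$, and
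\[
\Var(Z_1')\le\sum_{h\text{ light}}\frac{T_h^2+3\tau_0T_h}{p_0}\le4T^2 .
\]
In $Z_2'$, triangles with different anchors are uncorrelated. A given triangle
shares its hub and anchor with at most $\Delta$ triangles, its anchor and tip
with at most $\Delta$, and its anchor with at most $rT$. Hence
\[
\Var(Z_2')\le T\left(\frac1{r\alpha\beta}+\frac\Delta{r\alpha}
+\frac\Delta{r\beta}+\frac{rT}{r}\right)\le4T^2,
\]
because $r\alpha\beta\ge1/\Tl$ and $r\alpha\ge r\beta=S/P\ge\Delta/\Tl$.

Average a sufficiently large constant number of copies of $(Z_1+Z_2)/2$. By
Markov's inequality, the average is at most $4T$ with probability at least
$3/4$. By Chebyshev's inequality applied to $(Z_1'+Z_2')/2$, it is at least
$T/4$ with probability at least $0.99$. Stop if the space exceeds $100$ times
the bound on its expectation. The success probability is then at least $0.73$,
and a median of $O(\log(2/\delta))$ repetitions completes the proof.
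\end{proof}

\section{A Lower Bound for Dense Graphs}
In the \textsc{Index} problem, Alice holds $L$ bits and sends one message to
Bob, who must recover the bit at a position known only to him. Success with
probability $2/3$ requires $\Omega(L)$ bits of communication~\cite{KNR99}.
Reductions from this problem to triangle counting appear in~\cite{BOV13}, and
in~\cite{BFKP16}, where bits are encoded as bicliques. We adapt them to control
$n$, $T$, and $\Delta_E$ at once.

\begin{theorem}\label{thm:lower}
Let $n,T,\Delta$ be positive integers with $\Delta\le\min\{T,n/32\}$ and
$T\le n\Delta^2/32$. Consider $n$-vertex graphs with $\Theta(n^2)$ edges,
between $T$ and $8T$ triangles, $\Delta_E\le\Delta$, and $\Delta_V\le\Delta^2$.
A one-pass algorithm that gives a $(1\pm\frac14)$ approximation with probability
$2/3$ on all such graphs uses $\Omega(n^2\Delta/T)$ bits.
\end{theorem}
\begin{proof}
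Put $s=\min\{\Delta,\lceil\sqrt{T/\Delta}\rceil\}$,
$r=\lceil T/(s^2\Delta)\rceil$, and $T'=rs^2\Delta$. If $T\le\Delta^3$, then
$s=\lceil\sqrt{T/\Delta}\rceil$ and $r=1$. Otherwise $s=\Delta$ and
$r\le2T/\Delta^3$. In both cases $T\le T'\le4T$ and $r\Delta\le n/16$. Let
$N=\lfloor n/(8s)\rfloor$, so that $N\ge n/(16s)\ge r$.

Take disjoint vertex sets $L_i$ and $R_i$ of size $s$, for $i\in\mathbb Z_N$.
Fix $\lfloor N/r\rfloor$ disjoint subsets of $\mathbb Z_N$ of size $r$. Alice
has one bit for each pair $(I,z)$, where $I$ is one of these subsets and
$z\in\mathbb Z_N$. If the bit is $1$, she inserts all edges between $L_i$ and
$R_{i+z}$, for every $i\in I$. Different bits control different edges, and her
graph is bipartite. She then sends the algorithm's state to Bob.

Bob holds a pair $(I,z)$. For each $i\in I$, he joins $\Delta$ new vertices to
all of $L_i\cup R_{i+z}$. This creates $T'$ triangles if Alice's bit is $1$, and
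none otherwise. On further new vertices he inserts $r$ disjoint copies of the
complete tripartite graph $K_{s,s,\Delta}$, which contain $T'$ triangles in
total. At most $2Ns+4r\Delta\le n/2$ vertices have been used. He places a
balanced complete bipartite graph on the rest.

The graph has $\Theta(n^2)$ edges, $\Delta_E\le\Delta$, and
$\Delta_V\le s\Delta\le\Delta^2$. It has $T'$ or $2T'$ triangles according to
Alice's bit, so a $(1\pm\frac14)$ approximation reveals that bit. Alice holds
$N\lfloor N/r\rfloor=\Omega(n^2/(s^2r))=\Omega(n^2\Delta/T)$ bits.
\end{proof}

\tightcor*
\begin{proof}
Since $T\le\Delta^3\le n\Delta^2/32$, Theorem~\ref{thm:lower} gives the lower
bound. For the upper bound, apply Theorem~\ref{thm:main} with $m,P\le n^2$. Its
second term is at most $n^2\Delta^{1/4}/T^{3/4}$, and its third is at most
$(n^3/T)^{5/8}\le n^2/T^{2/3}$. Both are at most $n^2\Delta/T$ when
$\Delta^3\ge T$.
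\end{proof}

\section{Conclusion}
We have shown that triangles concentrated at a few vertices, which force
$\Omega(m\sqrt{\Delta_V}/T)$ space in sparse graphs, are a much smaller obstacle
in dense ones. When $\Delta_E\ge T^{1/3}$, they cost a dense graph stream at
most logarithmic factors.

We have not resolved the dense case for smaller $\Delta_E$. For $\Delta_E=1$ and
$T\le n/32$, the complexity lies between $n^2/T$ and $n^2/T^{3/4}$, up to
logarithms. A natural test case is a Ruzsa--Szemer\'edi graph, with $n^{2-o(1)}$
edge-disjoint triangles. There both~\eqref{eq:jk} and Theorem~\ref{thm:const}
give $n^{1/2+o(1)}$ space, and we know of no polynomial lower bound.

Two other questions remain. Is the third term of Theorem~\ref{thm:main} a real
cost of $(1\pm\eps)$ accuracy, or can the bound of Theorem~\ref{thm:const} be
reached for every $\eps$? And at what density does~\eqref{eq:jk} stop being
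optimal? For $\Delta_E=1$ and $\Delta_V=T$, Theorem~\ref{thm:main} improves on
it once $m$ is polynomially larger than $n^2/\sqrt T$, but the true threshold
may be lower.

\begin{thebibliography}{CCGPTV26}

\bibitem[BC17]{BC17}
Suman K. Bera and Amit Chakrabarti.
\newblock Towards tighter space bounds for counting triangles and other
substructures in graph streams.
\newblock In {\em STACS}, 2017.

\bibitem[BFKP16]{BFKP16}
Laurent Bulteau, Vincent Froese, Konstantin Kutzkov, and Rasmus Pagh.
\newblock Triangle counting in dynamic graph streams.
\newblock {\em Algorithmica}, 76(1), 2016. arXiv:1404.4696.

\bibitem[BFLMS06]{BFLMS06}
Luciana S. Buriol, Gereon Frahling, Stefano Leonardi, Alberto
Marchetti-Spaccamela, and Christian Sohler.
\newblock Counting triangles in data streams.
\newblock In {\em PODS}, 2006.

\bibitem[BKS02]{BKS02}
Ziv Bar-Yossef, Ravi Kumar, and D. Sivakumar.
\newblock Reductions in streaming algorithms, with an application to counting
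triangles in graphs.
\newblock In {\em SODA}, 2002.

\bibitem[BOV13]{BOV13}
Vladimir Braverman, Rafail Ostrovsky, and Dan Vilenchik.
\newblock How hard is counting triangles in the streaming model?
\newblock In {\em ICALP}, 2013.

\bibitem[BS20]{BS20}
Suman K. Bera and C. Seshadhri.
\newblock How the degeneracy helps for triangle counting in graph streams.
\newblock In {\em PODS}, 2020.

\bibitem[CCGPTV26]{CCGPTV26}
Sourav Chakraborty, Debarshi Chanda, Arijit Ghosh, A. Pavan, Chhaya Trehan, and
N.~V. Vinodchandran.
\newblock Counting triangles in graph streams with repeatable and forgettable
edges.
\newblock arXiv:2609.19943, 2026.

\bibitem[EGLM26]{EGLM26}
Asaf Etgar, Anna Gilbert, Quanquan Liu, and Andrew McGregor.
\newblock Parameter-free triangle counting.
\newblock arXiv:2609.24829, 2026.

\bibitem[FGO17]{FGO17}
Orr Fischer, Shay Gershtein, and Rotem Oshman.
\newblock On the multiparty communication complexity of testing
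triangle-freeness.
\newblock In {\em PODC}, 2017.

\bibitem[IW05]{IW05}
Piotr Indyk and David Woodruff.
\newblock Optimal approximations of the frequency moments of data streams.
\newblock In {\em STOC}, 2005.

\bibitem[JK21]{JK21}
Rajesh Jayaram and John Kallaugher.
\newblock An optimal algorithm for triangle counting in the stream.
\newblock In {\em APPROX/RANDOM}, pages 11:1--11:11, 2021. arXiv:2105.01785.

\bibitem[JSP13]{JSP13}
Madhav Jha, C. Seshadhri, and Ali Pinar.
\newblock A space efficient streaming algorithm for triangle counting using the
birthday paradox.
\newblock In {\em KDD}, 2013.

\bibitem[Kal21]{Kal21}
John Kallaugher.
\newblock A quantum advantage for a natural streaming problem.
\newblock In {\em FOCS}, 2021.

\bibitem[KNR99]{KNR99}
Ilan Kremer, Noam Nisan, and Dana Ron.
\newblock On randomized one-round communication complexity.
\newblock {\em Computational Complexity}, 8(1), 1999.

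\bibitem[KP17]{KP17}
John Kallaugher and Eric Price.
\newblock A hybrid sampling scheme for triangle counting.
\newblock In {\em SODA}, 2017.

\bibitem[MV20]{MV20}
Andrew McGregor and Sofya Vorotnikova.
\newblock Triangle and four cycle counting in the data stream model.
\newblock In {\em PODS}, 2020.

\bibitem[MVV16]{MVV16}
Andrew McGregor, Sofya Vorotnikova, and Hoa T. Vu.
\newblock Better algorithms for counting triangles in data streams.
\newblock In {\em PODS}, 2016.

\bibitem[PT12]{PT12}
Rasmus Pagh and Charalampos E. Tsourakakis.
\newblock Colorful triangle counting and a MapReduce implementation.
\newblock {\em Information Processing Letters}, 112(7), 2012.

\bibitem[PTTW13]{PTTW13}
A. Pavan, Kanat Tangwongsan, Srikanta Tirthapura, and Kun-Lung Wu.
\newblock Counting and sampling triangles from a graph stream.
\newblock {\em Proceedings of the VLDB Endowment}, 6(14), 2013.

\bibitem[SSS95]{SSS95}
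Jeanette P. Schmidt, Alan Siegel, and Aravind Srinivasan.
\newblock Chernoff--Hoeffding bounds for applications with limited independence.
\newblock {\em SIAM Journal on Discrete Mathematics}, 8(2), 1995.

\bibitem[SY26]{SY26}
Pachara Sawettamalya and Huacheng Yu.
\newblock Gap-majority lemmas in communication complexity.
\newblock arXiv:2607.07396, 2026.

\bibitem[WC81]{WC81}
Mark N. Wegman and J. Lawrence Carter.
\newblock New hash functions and their use in authentication and set equality.
\newblock {\em Journal of Computer and System Sciences}, 22(3), 1981.

\end{thebibliography}

\end{document}
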